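\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title[Consecutive integers in sumsets]%
  {Consecutive integers in sumsets \\ by repeated halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short proof of Lev's theorem on blocks of consecutive integers in
the sum of many, possibly distinct, integer sets. The sets are added one at a
time and, as long as the sum is sparse, only its denser half is kept. The only
result quoted is Kneser's theorem for two summands.

The argument yields more than the original theorem. Let $k,n\ge 3$, and let
$A_1,\dots,A_k$ be finite integer sets with at least $n$ elements each, none
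lying in an arithmetic progression with difference greater than $1$. If their
largest diameter $l$ is at most $w:=2n-3+(k-3)\lceil(n-2)/2\rceil$, then
$A_1+\dots+A_k$ contains a block of consecutive integers of length $l+w$.
\end{abstract}

\maketitle

\section{Background and summary of results}

For integer sets $A_1,\dots,A_k$, the \emph{sumset} $A_1+\dots+A_k$ consists
of all sums $a_1+\dots+a_k$ with $a_i\in A_i$; we write $kA$ when all the
summands equal $A$. Intervals such as $[a,b]$ and $[a,b)$ are sets of integers,
and $[a,a+L]$ is a \emph{block of length} $L$. The \emph{length} of a finite,
non-empty set $A$ is $\ell(A):=\max A-\min A$. We call $A$ \emph{primitive} if
it lies in no arithmetic progression with difference greater than $1$.

How many dense sets have to be added before a long progression appears?
S\'ark\"ozy \cite{s} showed that $O(l/n)$ copies of an $n$-element subset of
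$[1,l]$ give a progression with $l$ terms, and Lev \cite{la} found the sharp
form of this statement. (Chen, Mao, and Zhang \cite{cmz} have since given an
algorithmic proof, with a larger constant.) Szemer\'edi and Vu \cite{sv}
allowed the summands to be distinct, leaving the constants unspecified. Our
subject is the following precise result for distinct summands.

\begin{theorem}[{Lev \cite[Theorem~4]{lc}}]\label{t:lev}
Let $n\ge 3$ and $l\ge n-1$ be integers, and put
$\kappa:=\lceil(l-1)/(n-2)\rceil-1$. If
$A_1,\dots,A_{2\kappa+1}\subseteq[0,l]$ are primitive sets with at least $n$
elements each, then their sumset contains a block of length
$2(\kappa+1)(n-1)-l$.
\end{theorem}

The definition of $\kappa$ means that
\begin{equation}\label{e:kappa}
  \kappa(n-2)+2\le l\le(\kappa+1)(n-2)+1,
\end{equation}
so the length in question is at least $l+2\kappa$. Thus it exceeds $l$, as
stated in \cite{lc}, except in the trivial case $\kappa=0$, where $A_1=[0,l]$
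and it equals $l$.

The proof in \cite{lc} starts from a growth theorem for sums of arbitrarily
many sets, quoted from \cite{lb}. The increments given by that theorem depend
on the lengths of the summands, and most of the work goes into bounding their
total, through a two-coloring of the indices and a case analysis. The summands
are then divided into two groups of nearly equal total length, each with a
sumset of density above $1/2$, and the box principle is applied.

We need neither the many-set growth theorem, nor the summation, nor the
balanced division, because we never estimate the size of the whole sumset. We
follow only its part in one short interval, which gains $(n-2)/2$ elements
with each new summand, whatever the lengths are. This leads to the following
result, proved in Section~\ref{s:proof}.

\begin{theorem}\label{t:main}
Let $k,n\ge 3$ be integers, and put
  $$ c:=\lceil(n-2)/2\rceil,\qquad w:=2n-3+(k-3)c. $$
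Let $A_1,\dots,A_k$ be finite primitive sets with at least $n$ elements each,
and let $l$ be the largest of their lengths. If $w\ge l$, then
$A_1+\dots+A_k$ contains a block of length $l+w$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{t:lev}]
Suppose first that one of the sets has length $l$. The case $\kappa=0$ being
trivial, let $\kappa\ge 1$ and $k=2\kappa+1$, so that $w=2n-3+2(\kappa-1)c$.
From $2c\ge n-2$ and \eqref{e:kappa} we get $w\ge(\kappa+1)(n-2)+1\ge l$, and
Theorem~\ref{t:main} gives a block of length $l+w$. This is long enough, since
$c\ge 1$ and \eqref{e:kappa} yield
  $$ 2l+w\ge\big(2\kappa(n-2)+4\big)+(2n+2\kappa-5)=2(\kappa+1)(n-1)+1. $$

In general, let $l'\le l$ be the largest of the lengths, and let
$\kappa'\le\kappa$ be the corresponding value of $\kappa$. Take $2\kappa'+1$
of the sets, including a longest one. By the case just treated, their sumset
contains a block of length $2(\kappa'+1)(n-1)-l'\ge l'$. As
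$[0,L]+\{0,u\}=[0,L+u]$ for $0\le u\le L$, each of the remaining
$2(\kappa-\kappa')$ sets $A_i$ extends the block by $\ell(A_i)\ge n-1$. The
final length is at least $2(\kappa+1)(n-1)-l'$, and $l'\le l$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Besides the trivial bound $|P+Q|\ge|P|+|Q|-1$ for finite, non-empty integer
sets, we use one classical result; see \cite{d} for a short proof.

\begin{theorem}[Kneser \cite{k}]\label{t:kneser}
Let $P$ and $Q$ be non-empty subsets of a finite abelian group $G$, and let
$H:=\{g\in G\colon P+Q+g=P+Q\}$ be the stabilizer of $P+Q$. Then
  $$ |P+Q|\ge|P+H|+|Q+H|-|H|. $$
\end{theorem}

The plan is to use the $k-2$ shortest sets to fill an interval of $w$ integers
up to $n-2$ holes. The longest set then extends the interval by $l$, leaving
at most $n-2$ holes again, and the remaining set turns the result into a
block. We begin with this last step, which is the box principle; the count is
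an easy case of one used by Bardaji and Grynkiewicz \cite[Section~2]{bg}.

\begin{lemma}\label{l:box}
Let $l\ge 1$ and $N\ge 2l$ be integers. If $Y\subseteq[0,N)$ and
$B\subseteq[0,l]$ satisfy $|Y|+|B|>N$, then $Y+B$ contains a block of length
$|Y|+|B|-2$.
\end{lemma}

\begin{proof}
Let $T:=[0,N)\setminus Y$, so that $|T|<|B|$. If $g\notin Y+B$, then
$(g-B)\cap[0,N)\subseteq T$. This is impossible for $g\in[l,N)$. Hence $Y+B$
contains a block $[p+1,q-1]$ with $p<l$, $q\ge N$, and $p,q\notin Y+B$.

Each $b\in B$ with $b\le p$ gives an element $p-b$ of $T\cap[0,l)$, and each
$b\in B$ with $b>q-N$ gives an element $q-b$ of $T\cap[l,N)$. So at least
$|B|-|T|>0$ elements of $B$ lie in $[p+1,q-N]$. Therefore $q-N-p\ge|B|-|T|$;
that is, $q-p\ge|Y|+|B|$.
\end{proof}

The next lemma describes the effect of a single summand. Inequality
\eqref{e:ls}, on which it rests, is essentially due to Lev and Smeliansky
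\cite{ls}, and is a form of the two-set case of the growth theorem of
\cite{lb}. We include their argument for completeness.

\begin{lemma}\label{l:step}
Let $m\ge 1$ be an integer, let $A\subseteq[0,u]$ be a primitive set with
$0,u\in A$ and $|A|\ge m+2$, and let $X$ be a non-empty integer set.
\begin{itemize}
\item[(i)] If $X\subseteq[0,u)$ and $|X|\le u-m$, then one of the intervals
  $[0,u)$ and $[u,2u)$ contains at least $|X|+\lceil m/2\rceil$ elements of
  $X+A$.
\item[(ii)] If $X\subseteq[0,v)$ and $|X|\ge v-m$, where $v\ge u$, then $X+A$
  contains all but at most $m$ elements of $[0,v+u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S:=X+A$, so that $X\subseteq S$, and let bars denote images in
$G:=\Z/u\Z$. It suffices to show that
\begin{equation}\label{e:ls}
  |S\setminus X|\ge\min\{u,\,|\bar X|+m\}.
\end{equation}
Indeed, in (i) we have $|\bar X|=|X|$, so the set $S\subseteq[0,2u)$ has at
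least $2|X|+m$ elements. In (ii) we have $|\bar X|\ge|X\cap[0,u)|\ge u-m$, so
the set $S\subseteq[0,v+u)$ has at least $|X|+u$ elements.

Since $X+u\subseteq S$, the largest element of $S$ in a residue class modulo
$u$ is never in $X$. Thus $S\setminus X$ meets every class of $\bar S$, which
proves \eqref{e:ls} if $\bar S=G$.

Otherwise, let $H$ be the stabilizer of $\bar S$. The set
$\bar X+H\subseteq\bar S$ is not all of $G$, while $\bar A$ generates $G$; so
there are $x\in X$ and $a\in A$ with $\bar x+\bar a\notin\bar X+H$. Let $X_0$
and $A_0$ be the parts of $X$ and $A$ mapping into $\bar x+H$ and $\bar a+H$,
respectively. Then $X_0+A_0$ lies in $S\setminus X$ and maps into a single
coset of $H$, and $S\setminus X$ has at least $|\bar S|-|H|$ elements mapping
outside this coset. By Theorem~\ref{t:kneser},
\begin{align*}
  |S\setminus X|
    &\ge |\bar S|-|H|+|X_0|+|A_0|-1 \\
    &\ge \big(|\bar X+H|-|H|+|X_0|\big)+\big(|\bar A+H|-|H|+|A_0|\big)-1 \\
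    &\ge |\bar X|+|\bar A|-1,
\end{align*}
and \eqref{e:ls} follows from $|\bar A|=|A|-1\ge m+1$.
\end{proof}

We now iterate, keeping the denser half whenever part (i) applies. If the
summands are taken in order of increasing length, this half is always short
enough for the next step.

\begin{proposition}\label{p:halving}
Let $n\ge 3$ and $j\ge 1$ be integers, and put $m:=n-2$,
$c:=\lceil m/2\rceil$, and $w_j:=2n-3+(j-1)c$. Let $A_1,\dots,A_j$ be finite
primitive sets with at least $n$ elements each and
$\ell(A_1)\le\dots\le\ell(A_j)$. Then some translate of $A_1+\dots+A_j$ has at
least $w_j-m$ elements in $[0,\max\{\ell(A_j),w_j\})$.
\end{proposition}

\begin{proof}
Translate the sets so that each has minimum $0$. For $j=1$, the set $A_1$ has
at least $n-1=w_1-m$ elements in $[0,\ell(A_1))$.

To pass from $j$ to $j+1$, let $u:=\ell(A_{j+1})$. As $u\ge\ell(A_j)$, some
translate of $A_1+\dots+A_j$ contains a set $X\subseteq[0,\max\{u,w_j\})$ with
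$|X|=w_j-m$. If $u\ge w_j$, then by Lemma~\ref{l:step}(i) a translate of
$X+A_{j+1}$ has at least $|X|+c=w_{j+1}-m$ elements in $[0,u)$. If $u<w_j$,
then by Lemma~\ref{l:step}(ii) the set $X+A_{j+1}$ misses at most $m$ elements
of $[0,w_j+u)$; since $c\le u$, it has at least $w_{j+1}-m$ elements in
$[0,w_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that each set has minimum $0$ and that
$\ell(A_1)\le\dots\le\ell(A_k)=l$. In the notation of
Proposition~\ref{p:halving} we have $w_{k-2}=w\ge l$, so a translate of
$A_1+\dots+A_{k-2}$ contains a set $X\subseteq[0,w)$ with $|X|=w-m$. By
Lemma~\ref{l:step}(ii), the set $Y:=X+A_k\subseteq[0,w+l)$ has at least
$w+l-m$ elements, whence $|Y|+|A_{k-1}|\ge w+l+2$. Lemma~\ref{l:box}, with
$N=w+l$ and $B=A_{k-1}$, gives a block of length $w+l$ in $Y+A_{k-1}$, and
hence in $A_1+\dots+A_k$.
\end{proof}

\section{Concluding remarks and open problems}

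For even $n$, the hypothesis $w\ge l$ of Theorem~\ref{t:main} cannot be
weakened, even if only a block of length $l$ is wanted. This is seen from the
example in \cite{lc}. For $l\ge(k+1)c+2$, the set $A=[0,c]\cup[l-c,l]$ is
primitive and has $2c+2\ge n$ elements, while
  $$ kA=\bigcup_{i=0}^k\,[\,i(l-c),\,i(l-c)+kc\,] $$
consists of separated blocks of length $kc<l$. If $n$ is even, then
$w=(k+1)c+1$, and the example covers every $l>w$. If $n$ is odd, then
$w=(k+1)c-1$, and we leave undecided only the values $l=w+1$ and $l=w+2$. For
instance, with $n=3$ and $l\ge 3$, Theorem~\ref{t:main} needs $l$ summands
where Theorem~\ref{t:lev} uses $2l-3$.

It is asked in \cite[Section~3]{lc} whether $2\kappa+1$ summands guarantee a
longer block than that of Theorem~\ref{t:lev}. When $\kappa\ge 1$ and some
summand has length $l$, Theorem~\ref{t:main} gives length at least $2l$,
whereas Theorem~\ref{t:lev} gives $l+2\kappa$ if $n-2$ divides $l-1$. With no
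assumption on the lengths, nothing beyond $(2\kappa+1)(n-1)$ is possible, since
all the summands may equal $[0,n-1]$. We do not know whether a block of this
length always exists.

Finally, primitivity is used only to ensure that $\bar A$ generates $G$ in
Lemma~\ref{l:step}. The problem raised in \cite{lc} of finding a sharp result
without this assumption is not settled by our argument.

\end{document}
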